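\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bx}{\bar{x}}

\begin{document}
\title{Prophet Matching with Probing: One Sample Beats $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study edge-weighted online bipartite matching with probing and commitment, where the online vertices are drawn independently from possibly different distributions and arrive in random order. When the distributions are known, Borodin, MacRury and Rakheja attain a competitive ratio of $1-1/e$ against an optimal offline probing algorithm. We replace knowledge of the distributions by a single sample from each, and prove the following ratios against the same benchmark:
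\begin{enumerate}
\item A ratio which exceeds $1-1/e$ by an absolute constant, when the probing constraints are matroids. This covers patience constraints, unconstrained probing, and matching without probing.
\item A ratio of $1-1/e$ for arbitrary downward-closed probing constraints.
\end{enumerate}
To our knowledge, the best single-sample ratio in the literature is $1/2$, even for matching without probing. Our gain over $1-1/e$ is very small, but no gain is possible for the closely related problem of XOS allocation, even when the distributions are known.
\end{abstract}

\section{Introduction}

In stochastic matching, an algorithm learns whether an edge exists only by probing it. The probes are limited, and the decision to use an edge cannot be postponed. The model is due to Chen et al.~\cite{Chen}, and its online bipartite version to Bansal et al.~\cite{Bansal}. Borodin, MacRury and Rakheja~\cite{BMR} allow each online vertex to have its own known distribution and an arbitrary downward-closed probing constraint. They prove competitive ratios of $1/2$ for adversarial arrivals and $1-1/e$ for random order arrivals. The first is tight, and they ask whether the second can be exceeded. Without probing, the random order problem is prophet secretary matching, where Chen, Huang, Li and Tang~\cite{CHLT} improved the $1-1/e$ ratio of Ehsani et al.~\cite{Ehsani} to $0.641$, again with known distributions.

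A separate line of work, begun by Azar, Kleinberg and Weinberg~\cite{AKW}, gives the algorithm just one sample from each distribution. Kaplan and Naori~\cite{KN} and Cristi and Zhang~\cite{CZ} recently showed that this suffices for the optimal ratio $1/2$ under adversarial arrivals, for matching without probing and more generally for XOS allocation. In random order, Correa et al.~\cite{CCES} attain $0.635$ when there is only one offline vertex. For XOS allocation, Esfandiari and Hajiaghayi~\cite{EH} show that $1-1/e$ cannot be exceeded even with known identical distributions.

We strengthen the random order theorem of \cite{BMR} in two ways. One sample per distribution suffices for the ratio $1-1/e$ in the full generality of that theorem. For matroid probing constraints, one sample suffices for a strictly larger ratio.

\section{Preliminaries and Our Results}\label{sec:prelim}

There is a finite set $U$ of \textbf{offline vertices}, and the \textbf{online vertices} are $[n]=\{1,\dots,n\}$. We identify each edge at an online vertex with its endpoint in $U$. A \textbf{type} consists of weights $(w_u)_{u\in U}\ge0$, probabilities $(p_u)_{u\in U}$, and a downward-closed family $\mathcal C\subseteq 2^U$, the \textbf{probing constraint}. Each edge is \textbf{active} independently with its probability. The set of edges probed at an online vertex must belong to its family $\mathcal C$. We call $\mathcal C$ a \textbf{matroid constraint} if it is the family of independent sets of a matroid. A patience value $\ell$ is the case $\mathcal C=\{S:|S|\le \ell\}$.

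We use the \textbf{probe-commit model} of \cite{BMR}: an edge found to be active must at once be either matched or discarded for good. Allowing discards adds no power, since a probe whose edge would be discarded can be replaced by a private coin toss. Given a stochastic graph $G$, that is, a type for each online vertex, the \textbf{adaptive benchmark} $\OPT(G)$ is the largest expected weight of a probe-commit algorithm which knows $G$ and may probe its edges in any adaptive order.

The type of vertex $i$ is drawn independently from an unknown distribution $\mathcal D_i$, and we assume $\E[\OPT(G)]<\infty$ for the resulting graph $G$. A \textbf{single-sample algorithm} is first given one further independent type from each $\mathcal D_i$. The vertices then arrive in uniformly random order. Each reveals its index and type, and its edges must be handled before the next arrival.

\begin{theorem}\label{thm:main}
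There is a single-sample algorithm whose matching $\mathcal M$ satisfies
\[
\E[w(\mathcal M)]\ \ge\ \Big(1-\frac1e+10^{-28}\Big)\,\E[\OPT(G)]
\]
whenever all the probing constraints are matroid constraints.
\end{theorem}

\begin{remark}
The weights, probabilities and distributions are arbitrary, and we have not optimized the constant. The algorithm simulates the adaptive benchmark, so we make no efficiency claim for it. Its probes depend on earlier outcomes, which is unavoidable by the adaptivity gap proven in \cite{BMR}.
\end{remark}

\begin{theorem}\label{thm:base}
For arbitrary downward-closed probing constraints, there is a single-sample algorithm whose matching $\mathcal M$ satisfies $\E[w(\mathcal M)]\ge(1-1/e)\,\E[\OPT(G)]$.
\end{theorem}

We prove both theorems in the stronger \textbf{two-faced model} of \cite{CCES,KNR}. Here each vertex $i$ has two fixed types $b_i^0,b_i^1$, its \textbf{faces}, and an independent fair coin decides which is the sample and which is the real type. The single-sample model reduces to this one by drawing both faces from $\mathcal D_i$ and conditioning on them. From now on the faces are fixed. For $\om\in\Omega:=\{0,1\}^n$, let $G(\om)$ be the graph in which $i$ has type $b_i^{\om_i}$. We write $\OPT$ for the average of $\OPT(G(\om))$ over $\Omega$.

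\subsection{An Overview of Our Techniques}

The algorithm maintains a virtual graph $G(\om(t))$, which initially consists of the samples. A vertex switches to its real face when it arrives, and probes as the benchmark would in the virtual graph. Afterwards it keeps switching between its two faces at rate $1/(1-t)$. This is also the rate at which a waiting vertex arrives, so the later switches carry no information about arrival times. We deduce an exact identity (Lemma~\ref{lem:identity}), which proves Theorem~\ref{thm:base} and gives a negatively correlated set of available offline vertices. Reshuffling the faces of earlier arrivals is an idea from \cite{KN,CZ}. Our acceptance probabilities are a path-dependent form of the contention resolution scheme of Lee and Singla~\cite{LS}, which is also used in \cite{BMR}.

For Theorem~\ref{thm:main}, we replace a short final interval of this algorithm by one of three rules. If the partners chosen by the benchmark depend much on the other online vertices, then we gain by giving each vertex a second chance. If vertices often use the same partner with both faces, then we gain by accepting more often. Otherwise, proposals of these two kinds carry little weight, and we gain by discarding them. Each rule has a cost, but a fixed mixture of the three always gains.

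Second chances are a standard device when distributions are known~\cite{MOS,CHLT}, and relaxing an acceptance rule near the end, for a linear gain and a quadratic loss, appears in \cite{EH}. In the probing model, a second chance also needs room in the probing constraint. We find this room by an entropy argument (Lemma~\ref{lem:refill}), which is our only use of the matroid assumption.

\section{Extracting Probing Plans from the Adaptive Benchmark}\label{sec:plans}

For each stochastic graph, fix an optimal offline algorithm, depending only on that graph. We may assume that it is deterministic, probes only edges whose endpoints are unmatched, and matches every active edge it finds. We let it stop after any history of probability zero.

In this section $\om$ is uniform on $\Omega$, and $\st_i$ is the vector of edge states at $i$ in $G(\om)$. We write $w_{iu}$ for the weight of the edge $(i,u)$, suppressing its dependence on $\om_i$. Let $m_i\in U\cup\{\bot\}$ be the partner given to $i$ by the benchmark, where $\bot$ means no partner and $w_{i\bot}:=0$. Define the \textbf{plan} $\sigma_i$ as the sequence of edges which the benchmark would probe at $i$ if all the edges of $i$ were inactive and all other states were unchanged.

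\begin{lemma}\label{lem:plan}
The plan $\sigma_i$ satisfies the probing constraint of $i$, and is independent of $\st_i$ given $\om$. Its first active edge is $m_i$ (taken to be $\bot$ if there is none).
\end{lemma}
\begin{proof}
The plan comes from a legal execution, and is determined by $\om$ and $(\st_j)_{j\ne i}$. That execution agrees with the true one until an active edge of $i$ is probed, and the true execution matches this edge.
\end{proof}

To \textbf{draw a plan} for $i$ in $G(\om)$ means to simulate fresh states for the other vertices and compute $\sigma_i$. Put $x_{iu}(\om):=\P[m_i=u\mid\om]$. Then
\begin{equation}\label{eq:x}
\sum_i x_{iu}(\om)\le1,\qquad \sum_u x_{iu}(\om)\le 1,\qquad \sum_{i,u}\E[w_{iu}x_{iu}(\om)]=\OPT .
\end{equation}
For $R\subseteq[n]\setminus\{i\}$ and $f\in\{0,1\}$, define
\[
\rho^R_{iu}:=\P[m_i=u\mid \om_i,\st_i,\om_R],\qquad
\bx^R_{iu}(f):=\P[m_i=u\mid \om_i=f,\ \om_R].
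\]
We omit the superscript when $R=\emptyset$. The two quantities which drive our analysis are
\[
N:=\sum_{i,u}\E\big[w_{iu}\,\rho_{iu}(1-\rho_{iu})\big],\qquad
B:=\sum_{i,u}\E\big[w_{iu}\,\bx_{iu}(\om_i)\,\bx_{iu}(1-\om_i)^2\big].
\]
Thus $N$ measures how much partners depend on the other vertices, and $B$ measures how often both faces use the same partner. The algorithm knows neither.

\begin{lemma}\label{lem:replace}
$\sum_{i,u}\E\big[w_{iu}(x_{iu}(\om)-\bx_{iu}(\om_i))^+\big]=\sum_{i,u}\E\big[w_{iu}(\bx_{iu}(\om_i)-x_{iu}(\om))^+\big]\le N$.
\end{lemma}
\begin{proof}
The difference $x_{iu}(\om)-\bx_{iu}(\om_i)$ has mean zero given $\om_i$, which gives the equality. This difference equals $\E[\one_{m_i=u}-\rho_{iu}\mid\om]$, so its positive part is at most $\E[\one_{m_i=u}(1-\rho_{iu})\mid\om]$. Multiply by $w_{iu}$, average, and sum.
\end{proof}

We shall also use a standard variance bound. Let $h$ be a $[0,1]$-valued function of independent fair bits, and let $R$ contain each coordinate independently with probability $\theta\le\delta$. Expanding $h$ in the Fourier basis gives
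\begin{equation}\label{eq:var}
\E\big[(\E[h\mid\om_R]-\E h)^2\big]=\sum_{J\ne\emptyset}\theta^{|J|}\,\hat h(J)^2\le\delta\,\E h .
\end{equation}
Our third rule will keep a proposal of $i$ to $u$ with probability
\[
\pi^R_{iu}:=\rho^R_{iu}\big(1-\bx^R_{iu}(1-\om_i)^2\big).
\]
The next two lemmas show that this loses little weight when $N$ and $B$ are small, and that it always lowers the rate of proposals. In both, $R$ is independent of $\om$ and of the edge states.

\begin{lemma}\label{lem:cost}
For each $i$, let $R$ contain every other vertex independently with probability $\theta\le\delta$. Then
\[
\sum_{i,u}\E\big[w_{iu}\one_{m_i=u}(1-\pi^R_{iu})\big]\le 2N+2B+\tfrac14\delta^2\,\OPT .
\]
\end{lemma}
\begin{proof}
We have $1-\pi^R_{iu}\le(1-\rho^R_{iu})+\bx^R_{iu}(1-\om_i)^2$. The first term contributes $\sum_{i,u}\E[w_{iu}\rho^R_{iu}(1-\rho^R_{iu})]$, which is at most $N$ by Jensen's inequality. In the contribution of the second term, replace $\one_{m_i=u}$ by its conditional mean $x_{iu}(\om)$, and then by $\bx_{iu}(\om_i)$. By Lemma~\ref{lem:replace}, this costs at most $N$. Finally, put $y:=\bx_{iu}(1-\om_i)$. By \eqref{eq:var},
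\[
\E[\bx^R_{iu}(1-\om_i)^2\mid\om_i]\le y^2+\delta y\le 2y^2+\delta^2/4. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rate}
Fix $u\in U$ and $v\in[n]$, and let $\E'$ denote expectation conditional on a given value of $\om_v$. For each $j\ne v$, let $R$ contain $v$, and contain each vertex outside $\{j,v\}$ independently with probability $\theta\le\delta$. Then
\[
\sum_{j\ne v}\E'\big[\one_{m_j=u}\,\pi^{\{v\}}_{ju}\big]\le0.85,\qquad
\sum_{j\ne v}\E'\big[\one_{m_j=u}\,|\pi^R_{ju}-\pi^{\{v\}}_{ju}|\big]\le3\sqrt\delta .
\]
\end{lemma}
\begin{proof}
Abbreviate $\rho_j:=\rho^{\{v\}}_{ju}$ and $\bx_j:=\bx^{\{v\}}_{ju}$. Put $\mu_j:=\E'[\rho_j]=(\bx_j(0)+\bx_j(1))/2$, so that $\sum_j\mu_j\le1$.

Suppose first that every $\mu_j\le3/4$. At most one $j$ has $m_j=u$, and the variables $\rho_j$ are independent given $\om_v$. The first sum is therefore at most
\[
\E'\big[\max_j\rho_j\big]\le1-\prod_j(1-\mu_j)\le1-4^{-4/3}<0.85,
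\]
where we used $1-\mu\ge4^{-4\mu/3}$ on $[0,3/4]$. Suppose instead that $\mu_k>3/4$ for some $k$. Then $\bx_k(0)\bx_k(1)\ge2\mu_k-1>1/2$. Since $\E'[\rho_k^2\mid\om_k]\ge\bx_k(\om_k)^2$, the first sum equals
\[
\sum_j\E'\big[\rho_j^2\,(1-\bx_j(1-\om_j)^2)\big]\le\sum_j\mu_j-\bx_k(0)^2\,\bx_k(1)^2<3/4 .
\]

For the second sum, note that $|\pi^R_{ju}-\pi^{\{v\}}_{ju}|\le|\Delta_1|+2|\Delta_2|$, where $\Delta_1:=\rho^R_{ju}-\rho_j$ and $\Delta_2:=\bx^R_{ju}(1-\om_j)-\bx_j(1-\om_j)$. Applying \eqref{eq:var} with $\om_j$ and $\st_j$ fixed gives $\E'[\Delta_l^2]\le\delta\mu_j$ for $l=1,2$. Both differences are determined by $(R,\om_R,\om_j,\st_j)$, so by Cauchy--Schwarz,
\[
\E'\big[\one_{m_j=u}|\Delta_l|\big]=\E'\big[\rho^R_{ju}|\Delta_l|\big]\le\sqrt{\mu_j\cdot\delta\mu_j}.
\]
Summing over $j$ completes the proof.
\end{proof}

\section{Proving Theorem \ref{thm:base}}\label{sec:base}

Let $\Pi_1,\dots,\Pi_n$ be independent Poisson processes on $[0,1)$ of intensity $1/(1-t)$. The first point $T_i$ of $\Pi_i$ satisfies $\P[T_i>t]=1-t$, so we may regard $T_i$ as the arrival time of $i$. The algorithm generates these times by sorting $n$ uniform variables, and generates the later points of $\Pi_i$ once $i$ has arrived.

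Let $\om(0)$ record the sample faces, and let $\om_i(t)$ switch at each point of $\Pi_i$, with right-continuous paths. We call $\om(\cdot)$ the \textbf{chain}. For each $t$, the state $\om(t)$ is uniform and independent of $(\Pi_i)_{i\in[n]}$. Moreover, $\om_i(T_i)$ is the real face of $i$, and by time $t$ the algorithm knows $G(\om(s))$ for all $s\le t$. Put $x_{0u}:=1-\sum_{i\in[n]}x_{iu}$, and
\[
\Lambda_{iu}(t):=\int_0^t x_{iu}(\om(s))\,ds\qquad(0\le i\le n).
\]

\paragraph{The main phase.} Fix $t_0\le1$. When $i$ arrives at a time $T_i\le t_0$:
\begin{enumerate}
\item Draw a plan for $i$ in $G(\om(T_i))$, and probe it in order until an active edge is found.
\item If this edge is $u$, then $i$ \textbf{claims} $u$ independently with probability $e^{-\Lambda_{iu}(T_i)}$.
\item If $i$ is the first vertex to claim $u$, then match $i$ to $u$.
\end{enumerate}
Given the chain, different vertices make their claims independently. By Lemma~\ref{lem:plan}, vertex $i$ claims $u$ with probability $z_{iu}:=x_{iu}(\om(T_i))e^{-\Lambda_{iu}(T_i)}$.

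For $F\subseteq[n]$, let $\E_F$ denote expectation for the chain in which the vertices of $F$ never switch. Up to time $t$, this is the same as conditioning on $T_i>t$ for all $i\in F$.

\begin{lemma}\label{lem:identity}
Let $y_0,\dots,y_n:\Omega\to[0,\infty)$ sum to a constant $k$. Put $L_i(t):=\int_0^ty_i(\om(s))\,ds$ and
\[
Y_F(t):=\exp\Big(-\sum_{i\in F\cup\{0\}}L_i(t)\Big)\prod_{i\in[n]\setminus F:\ T_i\le t}\Big(1-y_i(\om(T_i))\,e^{-L_i(T_i)}\Big).
\]
Then $\E_F[Y_F(t)\mid\om(t)=\om]=e^{-kt}$ for every $F\subseteq[n]$, $\om\in\Omega$ and $t<1$.
\end{lemma}
\begin{proof}
The conditional expectation equals $f_t(\om,F):=2^n\,\E_F[Y_F(t)\one_{\om(t)=\om}]$. Let $\om^j$ denote $\om$ with coordinate $j$ switched. While the chain stays at $\om$, the variable $Y_F$ decays at rate $\sum_{i\in F\cup\{0\}}y_i(\om)$. Each $j\notin F$ switches at rate $1/(1-t)$. A switch from $\om^j$ to $\om$ multiplies $Y_F$ by $1-y_j(\om)e^{-L_j(t)}$ if it is the first switch of $j$, and otherwise leaves $Y_F$ unchanged. Also,
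\[
2^n\,\E_F\big[Y_F(t)\,e^{-L_j(t)}\,\one_{T_j>t}\,\one_{\om(t)=\om^j}\big]=(1-t)\,f_t(\om^j,F\cup\{j\}).
\]
Therefore
\[
\frac{d}{dt}f_t(\om,F)=-\sum_{i\in F\cup\{0\}}y_i(\om)f_t(\om,F)-\sum_{j\in[n]\setminus F}y_j(\om)f_t(\om^j,F\cup\{j\})
+\sum_{j\in[n]\setminus F}\frac{f_t(\om^j,F)-f_t(\om,F)}{1-t}.
\]
This is a finite linear system with continuous coefficients on $[0,1)$, and $f_0\equiv1$. Its solution is unique, and $f_t\equiv e^{-kt}$ is a solution.
\end{proof}

\begin{proposition}\label{prop:mainphase}
The main phase collects expected weight at least $(1-e^{-t_0})\,\OPT$.
\end{proposition}
\begin{proof}
Condition on $T_v=t<t_0$, and take $y_i=x_{iu}$ in Lemma~\ref{lem:identity}. Given the chain, $v$ is matched to $u$ with probability
\[
x_{vu}(\om(t))\,e^{-\Lambda_{vu}(t)}\prod_{i:\,T_i<t}(1-z_{iu})\ \ge\ x_{vu}(\om(t))\,Y_{\{v\}}(t-).
\]
The state $\om(t)$ is uniform and determines $\om(t-)$, so the last factor has mean $e^{-t}$ given $\om(t)$. Multiply by $w_{vu}$, sum using \eqref{eq:x}, and integrate over $t$.
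\end{proof}

Taking $t_0=1$ proves Theorem~\ref{thm:base}.

\section{Proving Theorem \ref{thm:main}}\label{sec:main}

We now stop the main phase at a time $t_0<1$, and put $\lambda:=e^{-t_0}$. Call a vertex \textbf{late} if it arrives after $t_0$. At time $t_0$, toss an independent coin with success probability $e^{-\Lambda_{iu}(t_0)}$ for each pair $(i,u)$ in which $i=0$ or $i$ is late. For a set $F$ of late vertices, let $A_F$ consist of those $u$ which are unclaimed at time $t_0$ and whose coins succeed for all $i\in F\cup\{0\}$. We write $A_v:=A_{\{v\}}$. Note that $A_v\cap A_j=A_{\{v,j\}}$.

\begin{corollary}\label{cor:available}
Condition on the vertices of $F$ being late, on $\om(t_0)$, and on the points of $\Pi_1,\dots,\Pi_n$ after $t_0$. Then $A=A_F$ satisfies
\begin{equation}\label{eq:spread}
\P[u\in A]=\lambda\ \text{ for all }u\in U,\qquad \P[Z\subseteq A]\le\lambda^{|Z|}\ \text{ for all }Z\subseteq U .
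\end{equation}
\end{corollary}
\begin{proof}
Take $y_i=\sum_{u\in Z}x_{iu}$, so that $k=|Z|$. Each online vertex makes at most one claim, and $\sum_{u\in Z}z_{iu}\ge y_i(\om(T_i))e^{-L_i(T_i)}$. Hence, given the chain, $Z\subseteq A_F$ has probability at most $Y_F(t_0)$, with equality when $|Z|=1$. The points after $t_0$ are independent of the chain up to $t_0$, so Lemma~\ref{lem:identity} applies.
\end{proof}

\begin{lemma}\label{lem:late}
Suppose $g_1,\dots,g_n:\Omega\to[0,\infty)$ satisfy $\sum_jg_j\le k$. For $t>t_0$,
\[
\E\Big[\sum_{j:\ t_0<T_j<t}g_j(\om(T_j))\ \Big|\ T_v=t,\ \om(t)\Big]\le k\,(t-t_0).
\]
\end{lemma}
\begin{proof}
For $s<t$, the state $\om(s)$ is determined by $\om(t)$ and the points in $(s,t]$. Conditioning further on $T_j=s$ does not change the law of these points. As $T_j$ is uniform, the left side equals $\int_{t_0}^t\E[\sum_{j\ne v}g_j(\om(s))\mid T_v=t,\om(t)]\,ds$.
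\end{proof}

In each rule below, a late vertex makes at most one \textbf{proposal}, along an edge it has just found active, to a vertex which was unclaimed at time $t_0$. The first proposal to each offline vertex is accepted. Let $\ALG_l$ be the expected weight collected by the main phase followed by Rule $l$. We fix
\[
\delta:=10^{-4},\qquad \kappa:=10^{-6},\qquad \eps:=10^{-14}.
\]

\subsection{Giving a Second Chance}

A vertex need not probe edges which lead outside $A_v$. In a matroid, the probes it saves can be reused for a constant fraction of any other independent set.

\begin{lemma}\label{lem:refill}
Let $A\subseteq U$ be a random set satisfying \eqref{eq:spread} with $1/e\le\lambda\le0.368$. Let $S,T$ be independent sets of a matroid on $U$, let $a\in S\cup\{\bot\}$, and let $c$ be a non-negative weight function on $T\setminus S$. Let $J$ have maximum weight among the subsets of $A\cap(T\setminus S)$ for which $(S\cap A)\cup J$ is independent. Then
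\[
\E[\one_{a\notin A}\,c(J)]\ge\kappa\,c(T\setminus S).
\]
\end{lemma}
\begin{proof}
For $W\subseteq T\setminus S$, let $d(W):=\operatorname{rank}((S\cup W)\cap A)-|S\cap A|$. The greedy algorithm shows that $c(J)=\int_0^\infty d(\{u:c_u>\theta\})\,d\theta$. It therefore suffices to prove $\E[\one_{a\notin A}\,d(W)]\ge\kappa k$ for each $W$ of size $k\ge1$.

Suppose $k\le90000$, and pick $u\in W$. There is some $u'\in S\cup\{\bot\}$ for which $(S\setminus\{u'\})\cup\{u\}$ is independent. The event that $u\in A$ and $u',a\notin A$ implies $d(W)\ge1$. It has probability at least $\lambda-2\lambda^2>0.09\ge\kappa k$.

Suppose $k>90000$. By augmenting $W$ from $S$, choose $W'\subseteq S$ of size $k'\le k$ such that $(S\setminus W')\cup W$ is independent. Put $X:=W'\cap A$ and $Y:=W\cap A$. Distinct indicators $\one_{u\in A}$ have non-positive covariance by \eqref{eq:spread}, so $|X|$ and $|Y|$ have variance at most $k/4$.

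From now on condition on $a\notin A$, an event of probability at least $0.632$. By Cauchy--Schwarz, this changes the mean of each of $|X|,|Y|$ by at most $0.63\sqrt k\le0.0021k$. Thus
\begin{equation}\label{eq:means}
\big|\E|X|-\lambda k'\big|\le0.0021k,\qquad \big|\E|Y|-\lambda k\big|\le0.0021k .
\end{equation}
It is enough to show $\E[d(W)]>10^{-4}k$, so assume otherwise. Each value of $(X,Y)$ has probability at most $\lambda^{|X|+|Y|}/0.632$, and $\ln(1/\lambda)\ge0.999$. The entropy of $(X,Y)$, in nats, therefore satisfies
\begin{equation}\label{eq:entlow}
H(X,Y)\ge0.3675\,(k+k')-0.0042k-0.47 .
\end{equation}

On the other hand, contract $S\setminus W'$. In the resulting matroid, $W$ and $X$ are independent. Choose $Y_0\subseteq Y$ extending $X$ to a basis of $X\cup Y$. Since $S\cap A\subseteq X\cup(S\setminus W')$, submodularity gives $|Y_0|\le d(W)$. The elements of $W$ spanned by $X\cup Y_0$ include $Y$, and there are at most $|X|+|Y_0|$ of them. Let $Y_1$ consist of those which are not in $Y$. By \eqref{eq:means},
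\[
\E|Y_1|\le\E\big[|X|+|Y_0|-|Y|\big]\le0.0043k .
\]
The triple $(X,Y_0,Y_1)$ determines $Y$. A random subset of $W$ of mean size at most $\theta k$, with $\theta\le1/2$, has entropy at most $k\,h(\theta)$, where $h$ is the binary entropy function. Hence
\[
H(X,Y)\le k'\ln2+k\,h(10^{-4})+k\,h(0.0043)\le0.6932\,k'+0.029k .
\]
Together with \eqref{eq:entlow} and $k'\le k$, this gives $0.0086k\le0.47$, a contradiction.
\end{proof}

We next choose the second plans. Given $G(\om)$, let $\nu_i$ be a distribution on the sequences of distinct edges allowed by the constraint of $i$. Independently draw a plan $\sigma_i$, a sequence $\tau_i\sim\nu_i$, and one vector of edge states at $i$. Let $\alpha_i$ and $\beta_i$ be the first active edges of $\sigma_i$ and $\tau_i$. Consider the following linear program in $\nu_1,\dots,\nu_n$:
\begin{equation}\label{LP}\tag{LP-second}
\text{maximize}\quad\sum_i\E\big[w_{i\beta_i}\one_{\beta_i\ne\alpha_i}\big]
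\qquad\text{subject to}\quad\sum_i\P[\beta_i=u]\le2\quad\forall u\in U .
\end{equation}
Fix an optimal solution depending only on $G(\om)$, and let $N(\om)$ be its value.

\begin{lemma}\label{lem:LP}
The average of $N(\om)$ over $\Omega$ is at least $N$.
\end{lemma}
\begin{proof}
Let $\tau_i$ be a plan for $i$ drawn in $G(\om')$, where $\om'_i=\om_i$ and the other coordinates of $\om'$ are fresh fair bits. Then $\P[\beta_i=u]=\bx_{iu}(\om_i)\le2\,\P[m_i=u]$, so this solution is feasible. When $\om$ is uniform, $\alpha_i$ and $\beta_i$ are independent given $(\om_i,\st_i)$, and each equals $u$ with probability $\rho_{iu}$. The average objective value is thus $N$.
\end{proof}

To \textbf{look up} an edge means either to probe it, or to simulate its state by a coin of the same bias. Below, each edge is looked up at most once, and the method is chosen before the value is seen. We may therefore regard the values as read from one vector of edge states which, given the vertex's type, is independent of everything else.

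\paragraph{Rule 1.} Take $t_0=1-\eps$. When a late vertex $v$ arrives, draw $\sigma_v$ and $\tau_v$ in $G(\om(T_v))$, and let $S$ and $T$ be their sets of edges.
\begin{enumerate}
\item Look up $\sigma_v$ in order until its first active edge $\alpha_v$ is found, probing exactly those edges which lie in $A_v$. If $\alpha_v\in A_v$, then propose to $\alpha_v$ and stop.
\item For $u\in T$, put $c_u:=w_{vu}\,\P[\beta_v=u\ne\alpha_v\mid\sigma_v,\tau_v,\alpha_v]$. Choose $J$ as in Lemma~\ref{lem:refill}, with $A=A_v$.
\item Look up $\tau_v$ in order until its first active edge $\beta_v$ is found, reusing known values. Of the new edges, probe exactly those in $(S\cap A_v)\cup J$. If $\beta_v$ lies in this set, then propose to it.
\end{enumerate}
All the probes lie in the independent set $(S\cap A_v)\cup J$. The only active edge seen in step 1 is $\alpha_v$, so an edge proposed in step 3 has just been probed.

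\begin{proposition}\label{prop:one}
$\ALG_1\ge(1-1/e)\,\OPT+0.9\,\kappa\eps N-2\eps^2\,\OPT$.
\end{proposition}
\begin{proof}
Condition on $T_v=t>t_0$ and on $\om(t)$. Then $A_v$ satisfies \eqref{eq:spread}, and is independent of the sequences and edge states of $v$. Step 1 proposes expected weight $\lambda\sum_uw_{vu}x_{vu}(\om(t))$.

Given $(\sigma_v,\tau_v,\alpha_v,A_v)$, step 3 proposes expected weight $\one_{\alpha_v\notin A_v}\big(c(J)+c(S\cap T\cap A_v)\big)$. For $u\ne\alpha_v$, we have $\P[u\in A_v,\ \alpha_v\notin A_v]\ge\lambda-\lambda^2\ge\kappa$. Together with Lemma~\ref{lem:refill}, this shows that step 3 proposes expected weight at least $\kappa\,\E[w_{v\beta_v}\one_{\beta_v\ne\alpha_v}]$.

A proposal to $u$ fails only if $u\in\{\alpha_j,\beta_j\}$ for an earlier late vertex $j$. This event is independent of the sequences and edge states of $v$. By Lemma~\ref{lem:late} with $g_j=x_{ju}+\P[\beta_j=u]$, its probability is at most $3(t-t_0)$. Summing over $v$ and using Lemma~\ref{lem:LP}, the late vertices collect at least
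\[
\int_{t_0}^1\Big((\lambda-3(t-t_0))\,\OPT+(\kappa-3\eps)N\Big)\,dt .
\]
Add Proposition~\ref{prop:mainphase}, and note that $1-\lambda+\eps\lambda\ge1-1/e$.
\end{proof}

\subsection{Accepting More Often}

\paragraph{Rule 2.} Take $t_0=1-\eps$. A late vertex $v$ draws a plan in $G(\om(T_v))$ and probes it until an active edge $u$ is found. It proposes to $u$ if $u\in A_\emptyset$.

\begin{proposition}\label{prop:two}
$\ALG_2\ge(1-1/e)\,\OPT+\eps\,(0.18B-N)-2\eps^2\,\OPT$.
\end{proposition}
\begin{proof}
Condition on $T_v=t>t_0$ and $\om_v(t)=f$, and put $y:=\bx_{vu}(1-f)$. We claim that
\begin{equation}\label{eq:extra}
\P[u\in A_\emptyset\setminus A_v]\ge0.18\,y^2 .
\end{equation}
Let $Y:=Y_{\{v\}}$ be as in Lemma~\ref{lem:identity}, with $y_i=x_{iu}$. Given the chain, the event in \eqref{eq:extra} has probability
\[
Y(t_0)\big(e^{\Lambda_{vu}(t_0)}-1\big)\ge\int_0^{t_0}Y(t_0)\,x_{vu}(\om(s))\,ds .
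\]
Before time $t$, vertex $v$ shows face $1-f$. Let $s=t_0-r$ with $0\le r\le0.9y$. As $Y$ is non-increasing, Lemma~\ref{lem:identity} gives
\[
\E[Y(t_0)\,x_{vu}(\om(s))]\ge\lambda-\E\big[Y(s)(1-x_{vu}(\om(s)))\big]=\lambda\big(1-e^r(1-y)\big)\ge\lambda\,(y-r).
\]
The last step uses $e^r(1-y)\le(1-y)/(1-r)\le1-y+r$. Integrating over $r$ yields $0.495\lambda y^2$, which proves \eqref{eq:extra}.

By Corollary~\ref{cor:available} and Lemma~\ref{lem:late}, the rate at which weight is collected at time $t$ is at least
\[
(\lambda-\eps)\,\OPT+\sum_{v,u}\E\big[w_{vu}\,x_{vu}(\om(t))\,\one_{u\in A_\emptyset\setminus A_v}\ \big|\ T_v=t\big].
\]
Replacing $x_{vu}(\om(t))$ by $\bx_{vu}(\om_v(t))$ costs at most $N$, by Lemma~\ref{lem:replace}. After this replacement, the sum is at least $0.18B$ by \eqref{eq:extra}. Integrate over $t$ and add Proposition~\ref{prop:mainphase} as before.
\end{proof}

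\subsection{Discarding Proposals}

\paragraph{Rule 3.} Take $t_0=1-\delta$. A late vertex $v$ draws a plan in $G(\om(T_v))$ and probes it until an active edge $u$ is found. It completes the observed states to a vector $\st_v$ by simulation. Let $R$ be the set of vertices which have not yet arrived. If $u\in A_v$, then $v$ proposes to $u$ with probability $\pi^R_{vu}$, evaluated at $\om(T_v)$ and $\st_v$.

The algorithm can compute $\pi^R_{vu}$. It involves only the samples of the vertices in $R$, and both faces of the vertices which have arrived.

\begin{proposition}\label{prop:three}
$\ALG_3\ge(1-1/e)\,\OPT+0.012\,\delta^2\,\OPT-\delta\,(3N+2B)$.
\end{proposition}
\begin{proof}
Condition on $T_v=t$, and put $r:=t-t_0>0$. Let $E_{vu}$ be the event that $u\in A_v$ and some earlier late vertex proposes to $u$. We first show that, for either $f$,
\begin{equation}\label{eq:blocked}
\P[E_{vu}\mid T_v=t,\ \om_v(t)=f]\le r\,(0.85\lambda+3\sqrt\delta)\le r\,(\lambda-0.025).
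\end{equation}
Condition also on $T_j=s\in(t_0,t)$. Then $\om(s)$ is uniform subject to $\om_v(s)=1-f$. The set $R$ used by $j$ is independent of $\om(s)$. It contains $v$, and contains each vertex outside $\{j,v\}$ independently with probability $1-s\le\delta$. We are thus in the setting of Lemma~\ref{lem:rate}, and by Lemma~\ref{lem:plan} the first active edge of $j$'s plan plays the role of $m_j$.

For $j$ to cause $E_{vu}$, we need $m_j=u$ and $u\in A_{\{v,j\}}$, and a coin of bias $\pi^R_{ju}$ must succeed. Bound this bias by $\pi^{\{v\}}_{ju}+|\pi^R_{ju}-\pi^{\{v\}}_{ju}|$. The variable $\one_{m_j=u}\pi^{\{v\}}_{ju}$ depends only on $\om(s)$ and on fresh randomness, so Corollary~\ref{cor:available} applies to the first term. In the second term we drop the condition $u\in A_{\{v,j\}}$. Hence $j$ causes $E_{vu}$ with probability at most
\[
\lambda\,\E'\big[\one_{m_j=u}\,\pi^{\{v\}}_{ju}\big]+\E'\big[\one_{m_j=u}\,|\pi^R_{ju}-\pi^{\{v\}}_{ju}|\big].
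\]
Summing over $j$ by Lemma~\ref{lem:rate}, and integrating over $s$, proves \eqref{eq:blocked}.

Now consider the rate at which weight is collected at time $t$. By Corollary~\ref{cor:available}, the first active edges which end in $A_v$ contribute $\lambda\,\OPT$, summed over $v$. By Lemma~\ref{lem:cost}, the weight discarded by the coins of bias $\pi^R_{vu}$ is at most $2N+2B+\delta^2\OPT/4$. The weight lost to earlier proposals is at most
\[
\sum_{v,u}\E\big[w_{vu}\,x_{vu}(\om(t))\,\one_{E_{vu}}\ \big|\ T_v=t\big]\le N+r\,(\lambda-0.025)\,\OPT,
\]
by Lemma~\ref{lem:replace} and \eqref{eq:blocked}. Since $e^{-t}=\lambda e^{-r}\le\lambda(1-r)+\delta^2/4$, the rate is at least
\[
\big(e^{-t}+0.025\,r-\delta^2/2\big)\,\OPT-3N-2B .
\]
Integrate over $0\le r\le\delta$ and add Proposition~\ref{prop:mainphase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At the outset, choose Rule 2 with probability $\kappa/2$, Rule 3 with probability $400\kappa\eps$, and Rule 1 with the remaining probability, which exceeds $0.99$. By Propositions \ref{prop:one}, \ref{prop:two} and \ref{prop:three}, the expected weight exceeds $(1-1/e)\,\OPT$ by at least
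\[
\kappa\eps\,(0.891-0.5-0.12)\,N+\kappa\eps\,(0.09-0.08)\,B+\big(4.8\,\kappa\eps\delta^2-2\eps^2\big)\,\OPT .
\]
The first two terms are non-negative, and the last equals $2.8\cdot10^{-28}\,\OPT$.
\end{proof}

\section{Conclusion and open problems}

One sample per distribution gives the ratio $1-1/e$ for every downward-closed probing constraint, and a strictly larger ratio for matroid constraints. We have not been able to prove the strict improvement for all downward-closed constraints. Rules 2 and 3 hold in that generality, so only a replacement for Rule 1 is missing. Lemma~\ref{lem:refill} itself fails there: if a vertex must probe inside one of two large disjoint sets, then skipping most edges of one makes no room for the other.

The optimal single-sample ratio also remains open, even without probing. Is it smaller than the optimal ratio for known distributions? Finally, can the simulation of the adaptive benchmark in Theorem~\ref{thm:main} be replaced by an efficiently solvable relaxation?

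\end{document}
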